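# Dendroidal anodyne extensions without shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bašić proved a combinatorial criterion for an inclusion of dendroidal sets to be anodyne, and used it to prove the pushout-product property for root horns. We give short, mutually independent proofs of both theorems. In each proof, one order-preserving map sorts the missing cells into fibres, and each fibre is paired off by adding or deleting one fixed piece.

## 1. Statements

### Notation

A tree $T$ is a poset of edges whose least element is the root, together with a set $L(T)$ of maximal edges called leaves. "Above" means $\geq$. Each non-leaf edge $e$ is the output of a vertex, which we name $e^\bullet$. A vertex without inputs is a *stump*. A tree is *open* if it has no stumps, and *linear* if all its vertices are unary.

When comparing faces, we regard a tree as the set of its edges and vertex names. An elementary face of $P$ is then $P\setminus f$, where the *label* $f$ is one of the following:

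- *inner:* $\{e,e^\bullet\}$, for an inner edge $e$;
- *top:* a vertex and its inputs, provided these are leaves;
- *root:* the root, its vertex, and all but one of the inputs of that vertex, provided the deleted inputs are leaves.

Top and root faces are called *outer*. The horn $\Lambda^f[P]$ is the union of the elementary faces other than $P\setminus f$.

A *mixed pair* consists of an outer face and the inner face at the inner edge attached to the deleted vertex. We also count any two distinct elementary faces of a corolla as mixed. The standard dendroidal identities [HM, §3.3.4] say:

**(D1)** If two distinct elementary faces with labels $f,g$ are not mixed, then $f\cap g=\emptyset$ and there is a square of elementary face maps
$$\begin{array}{ccc}P\setminus(f\cup g)&\to&P\setminus f\\ \downarrow&&\downarrow\\ P\setminus g&\to&P.\end{array}$$

**(D2)** A composite $N\to P'\to P$ of elementary face maps either forms two sides of such a square, or $P'$ belongs to a mixed pair whose members both have $N$ as an elementary face.

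The second alternative occurs when the composite deletes two vertices joined by an edge $e$, and of the edges attached to them keeps just one, $c\ne e$. One may then begin either by contracting $e$ or by deleting the vertex not attached to $c$.

It follows that $\Lambda^f[P]$ contains every face of $P$ except $P$ and $P\setminus f$.

A *cell* of a dendroidal set $Z$ is a representable subobject. The cells of $\Omega[R]$ are the faces of $R$. Given $A\subseteq Z$, a cell is *missing* if it is not contained in $A$. The *stable anodyne* maps are the saturated class generated by all horn inclusions.

### The two theorems

**Theorem A (extension sets).** *Let $A\subseteq\Omega[R]$, and let $F$ be a set of elementary face maps between missing faces. Assume:*

- **(E1)** *$F$ contains no mixed pair.*
- **(E2)** *If $F$ contains a side labelled $f$ and a side labelled $g$ of a square (D1), it contains all four sides.*
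- **(E3)** *Let $P\to P'$ be in $F$, let $P\to P''$ be any elementary face map between faces of $R$, and let $N$ be a minimal face containing $P'$ and $P''$. Then $P''\to N$ is a composite of maps in $F$.*
- **(E4)** *Every missing face is the source or target of a map in $F$.*

*Then $\Omega[R]$ is obtained from $A$ by successively attaching faces $P$ along horns $\Lambda^f[P]$ with $(P\setminus f\to P)\in F$. In particular, $A\to\Omega[R]$ is stable anodyne. It is covariant anodyne if $F$ consists of inner and top faces, and inner anodyne if $F$ consists of inner faces.*

**Theorem B (pushout-product).** *Let $S$ and $T$ be trees. Suppose the root vertex $v$ of $S$ has inputs $\{a\}\sqcup B$, where $B$ consists of leaves. Let $S'=S_{\geq a}$ be the root face omitted from $\Lambda^v[S]$. Assume*

**(H)** *$B=\emptyset$; or $T$ is linear; or $T$ is open and $S'$ has a leaf.*

*Then the inclusion*
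$$\Lambda^v[S]\otimes\Omega[T]\ \cup\ \Omega[S]\otimes\partial\Omega[T]\ \subseteq\ \Omega[S]\otimes\Omega[T]$$
*is a finite composite of pushouts of horn inclusions, hence stable anodyne. In particular, this holds if $S$ or $T$ is linear, or if both are open.*

The union is the union of the images. In the cases named in the last sentence, it is also the pushout over $\Lambda^v[S]\otimes\partial\Omega[T]$. This is because a pushout-product of normal monomorphisms is a monomorphism when one factor is simplicial or both are open [CM2]. That fact is needed only for this identification, as in [B].

### Previous work

Both theorems are due to Bašić.

Theorem A is [B, Theorem 3.14]. Conditions (E2)–(E4) are his (F3)–(F5), and (E1) is part of his (F1). The clause on corollas in the definition of a mixed pair is not printed in [B], but it is necessary. The remark in §3 shows that the conclusion fails for *every* extension set that violates it.

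Theorem B, for $S$ or $T$ linear or both open, is [B, Theorem 4.16]. It is the root-horn case of the pushout-product property for the stable model structure of [BN]. Bašić's proof adjoins the shuffles of $S$ and $T$ in percolation order. It then filters certain shuffles by their faces in two passes. Finally it applies Theorem A, after checking five axioms for each of two families of extension sets.

I know of no other proof of either theorem in full. Related results for inner horns, top horns and unary root vertices are proved using shuffles in [MW], [CM1] and [HM]. The characteristic edge lemma of [BP] is a related criterion for inner anodyne maps.

### What is new

- Theorem B is proved by a single pairing of the cells of the whole tensor product. The proof uses no shuffles, percolation order or extension sets, and it does not use Theorem A. Hypothesis (H) is slightly weaker than Bašić's.
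- Theorem A is proved by showing that $F$ defines a closure operator whose fibres are cubes. This replaces the planar orders, canonical extensions and counting argument of [B]. His axiom (F2), and his exclusion of "adjacent" and "bad" pairs, are not needed.

Several ingredients are known. Pairing cells is Forman's discrete Morse theory [F], which Moss [M] applied to simplicial anodyne maps, including the simplicial pushout-product. Lemma 1 is a form of the cluster lemma of Hersh and Jonsson [He, J]. Descriptions of tensor products related to §4 appear in [P, §7.1] and [HoM]; we prove what we need. The kinds of faces paired in §5 already occur in Bašić's proof.

## 2. Toggling

Let $Z$ be $\Omega[R]$ or $\Omega[S]\otimes\Omega[T]$. Every subobject of $Z$ is a finite union of cells, and a cell is determined by its set of edges and vertex names. For the tensor product this is shown in §4. We order cells by the face relation.

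Say that $f$ *toggles* a set of cells if that set is a disjoint union of pairs $\{P\setminus f,P\}$, where $P\setminus f$ is the elementary face of $P$ with label $f$.

**Lemma 1.** *Let $A\subseteq Z$, and let $\kappa$ be an order-preserving map from the missing cells to a poset. Suppose each fibre of $\kappa$ is toggled by some label $f$. Then $Z$ is obtained from $A$ by attaching, in a suitable order, the larger cell $P$ of each pair along $\Lambda^f[P]$.*

*Proof.* List the pairs according to a linear extension of the poset, and within each fibre by the cardinality of $P\setminus f$.

Let $N$ be a missing face of $P$ other than $P$ and $P\setminus f$. Either $\kappa(N)<\kappa(P)$, or $N$ lies in the same fibre and $N\setminus f\subsetneq P\setminus f$. In both cases $N$ belongs to an earlier pair.

So each initial segment of the list forms, together with $A$, a subobject of $Z$. Each $\Omega[P]$ meets the preceding stage in exactly $\Lambda^f[P]$, so adjoining it is a pushout of that horn inclusion. ∎

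## 3. Proof of Theorem A

Call a missing face *terminal* if it is not the source of a map in $F$.

**Step 1.** *If $M$ is terminal, $P\leq M$ and $(P\to P')\in F$, then $P'\leq M$.*

As in Newman's diamond lemma, we use downward induction on the number of vertices of $P$. Since $P\neq M$, there is an elementary face map $P\to P''$ with $P''\leq M$. By (E3), a chain of maps in $F$ leads from $P''$ to a face containing $P'$. Every face in this chain has more vertices than $P$, so by induction the chain stays inside $M$. Hence $P'\leq M$.

Now start at a missing face $P$ and follow maps in $F$ for as long as possible. By Step 1, we end at the least terminal face $\kappa(P)$ containing $P$. Thus $\kappa$ is order-preserving, and its fibre over $M$ consists of the faces from which a chain in $F$ leads to $M$.

**Step 2.** *Let $D(P)$ be the set of labels of maps in $F$ with target $P$. For $f\in D(P)$,*
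$$D(P\setminus f)=D(P)\setminus\{f\}.$$

The inclusion $\supseteq$ follows from (E1), (D1) and (E2).

Conversely, let $g\in D(P\setminus f)$ and put $N=P\setminus(f\cup g)$. Suppose $N$ were a face of some $P''$ forming a mixed pair with $P\setminus f$. Then (E3), applied to $N\to P\setminus f$ and $N\to P''$, would put $P''\to P$ in $F$, contrary to (E1). So by (D2) the composite $N\to P\setminus f\to P$ lies in a square, and (E2) gives $g\in D(P)\setminus\{f\}$.

**Conclusion.** By Step 2, the fibre over a terminal face $M$ is the cube
$$\Big\{\,M\setminus\bigcup_{f\in I}f\ :\ I\subseteq D(M)\Big\}.$$
The labels in $D(M)$ are pairwise disjoint by (D1), and there is at least one by (E4). Any one of them toggles the fibre through maps in $F$. Apply Lemma 1. ∎

**Remark (corollas).** Suppose $F$ satisfies (E1)–(E4) without the clause on corollas, and contains two faces of a corolla $C$. An example is $R=C_1$, $A=\emptyset$, with $F$ consisting of both face maps.

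Then $C$ is terminal. Indeed, if $C\to P$ were in $F$, one of the two given edges $\eta\to C$ would not be the inner edge of $P$. The composite $\eta\to C\to P$ would lie in no square, so the argument of Step 2 would give a mixed pair of faces of $P$ in $F$.

Step 1 still holds, and the fibre over $C$ consists of $C$ and at least two of its edges. Maps in $F$ preserve $\kappa$, so they cannot pair off these faces. Hence the conclusion of Theorem A fails.

## 4. The cells of a tensor product

In this section $S$ and $T$ are arbitrary trees. Write $S\otimes T$ for $\Omega[S]\otimes\Omega[T]$, the nerve of the Boardman–Vogt tensor product $\mathcal O=\Omega(S)\otimes\Omega(T)$.

The colours of $\mathcal O$ are the pairs of edges $(s,t)\in S\times T$. It is generated by the operations $s^\bullet\otimes t$ and $s\otimes t^\bullet$, both with output $(s,t)$. If $s^\bullet$ has inputs $s_j$ and $t^\bullet$ has inputs $t_k$, then, up to reordering inputs,
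$$(s^\bullet\otimes t)\circ(s_j\otimes t^\bullet)_j=(s\otimes t^\bullet)\circ(s^\bullet\otimes t_k)_k.$$
This *interchange relation* also holds when either vertex is a stump.

Give $S\times T$ the product order. Two elements *overlap* if they have a common upper bound. They *cross* if they overlap but are incomparable, that is, if they are $(s,t)$ and $(s',t')$ with $s<s'$ and $t>t'$. A *leaf pair* is an element of $L(S)\times L(T)$.

**Lemma 2.** *There is an operation of $\mathcal O$ with inputs $z_1,\dots,z_n$ and output $z$ if and only if*

1. *the $z_i$ lie above $z$ and no two of them overlap;*
2. *every leaf pair above $z$ lies above some $z_i$.*

*This operation is unique.*

*Proof.* The conditions hold for identities and generators, and are preserved by composition.

We prove existence and uniqueness by downward induction on $z=(s,t)$. If some $z_i$ equals $z$, then $n=1$ and the identity is the only such operation. Assume otherwise.

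After possibly exchanging $S$ and $T$, *$s$ is not a leaf and no $z_i$ has first coordinate $s$*. For $n=0$, this holds because $z$ is not a leaf pair. For $n>0$, it holds because inputs $(s,t')$ and $(s',t)$ would overlap.

Each $z_i$ therefore lies above exactly one input $(s_j,t)$ of $s^\bullet\otimes t$. The $z_i$ above $(s_j,t)$ satisfy both conditions for that output. By induction, exactly one operation with the given inputs has the form $(s^\bullet\otimes t)\circ(\varphi_j)_j$.

Any other candidate has the form $(s\otimes t^\bullet)\circ(\psi_k)_k$. No input of $\psi_k$ has first coordinate $s$. By the construction just given and inductive uniqueness, $\psi_k$ has the form $(s^\bullet\otimes t_k)\circ(\cdots)$. Interchange now rewrites the candidate in the first form. ∎

**Lemma 3.** *Every nondegenerate dendrex of $S\otimes T$ is a monomorphism. The cells are the subsets $P\subseteq S\times T$, with a chosen set of maximal elements as leaves, such that:*

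- **(C1)** *$P$ has a least element, and no two of its elements cross;*
- **(C2)** *every leaf pair above the root of $P$ lies above a leaf of $P$.*

*For faces $S_0$ of $S$ and $T_0$ of $T$, the map $S_0\otimes T_0\to S\otimes T$ is a monomorphism.*

*Proof.* By Lemma 2, a dendrex is determined by its map on edges. This gives the last statement.

A nondegenerate dendrex sends no vertex to an identity. It is therefore strictly increasing, and by Lemma 2 it sends incomparable edges to non-overlapping elements. So it is an order embedding, and its image satisfies (C1). Lemma 2, applied to the composite of all its vertices, gives (C2).

Conversely, (C1) makes $P$ a tree in which the inputs of a vertex do not overlap. A leaf of $P$ that overlaps an edge $z$ of $P$ must lie above $z$. So (C2) implies:

- **(C2′)** *for each edge $z$ of $P$, every leaf pair above $z$ lies above a leaf of $P$ that is itself above $z$.*

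Hence every vertex of $P$ satisfies the conditions of Lemma 2. ∎

We record an immediate consequence.

**Insertion rule.** If $z$ lies strictly between two edges of a cell $P$ and crosses no edge of $P$, then adding or deleting $z$ as an inner edge gives a cell with the same root and leaves.

## 5. Proof of Theorem B

Let $r$ and $\rho$ be the roots of $S$ and $T$, and let $\pi\colon S\times T\to T$ be the projection. Call $(s,t)$ a *trunk*, *side* or *main* element according as $s=r$, $s\in B$ or $s\in S'$. By (H), $T$ is open whenever $B\neq\emptyset$.

A cell is missing if it lies in no $S_0\otimes T$ with $S_0\neq S,S'$, and in no $S\otimes T_0$ with $T_0\neq T$. It suffices to test elementary faces $S_0$ and $T_0$.

**Lemma 4.**

(a) *A missing cell has root $(r,\rho)$ or $(a,\rho)$, and has an edge of the form $(a,t)$.*

(b) *Suppose two cells have roots in $\{(r,\rho),(a,\rho)\}$, the same main edges, the same non-side leaves, and the same image under $\pi$. If one is missing, so is the other.*

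*Proof.* Let $S_0$ be an elementary face of $S$. By Lemma 3, a cell $P$ lies in $S_0\otimes T$ exactly when its edges lie in $S_0\times T$ and (C2) holds for the new leaf pairs $(e,\mu)$, where $e^\bullet$ is a deleted top vertex.

If $e^\bullet$ has an input $\lambda$, the second requirement follows from the first and from (C2) for $(\lambda,\mu)$. So it matters only when $e^\bullet$ is a stump. The same applies to faces of $T$.

(a) A cell with root $(s,t)$ lies in $S_{\geq s}\otimes T_{\geq t}$, which gives the first claim. If $a$ is inner, a cell with no edge $(a,t)$ lies in $\partial_aS\otimes T$.

If $a$ is a leaf, then $S$ is a corolla. A missing cell $P$ does not lie in $\{r\}\otimes T$, so it has an edge $(s,t)$ with $s\neq r$. If $s=a$ we are done. If $s\in B$, choose a leaf $\mu\geq t$. The leaf of $P$ below $(a,\mu)$ cannot be a trunk edge, since it would then overlap $(s,t)$ and so lie strictly below it. Its first coordinate is therefore $a$.

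(b) Both cells have an edge $(a,t)$, so neither lies in $S_0\otimes T$ if $a\notin S_0$. An elementary face $S_0\neq S'$ containing $a$ deletes only edges of $S'$. So the remaining requirements on edges depend only on the main edges and the image under $\pi$.

The requirements at stumps concern only main pairs: stumps of $S$ lie in $S'$, and $T$ has stumps only if $B=\emptyset$. A main pair lies above both possible roots and above no side leaf. So these requirements also agree for the two cells. ∎

### The pairing

For a missing cell $P$, define:

- $Q$, the set of its main edges, which is nonempty by Lemma 4(a);
- $X$, the set of minimal elements of $\pi(Q)$;
- $U$, the set of its side edges $(b,y)$ with $y\notin X$.

Put $\kappa(P)=(Q,U)$, ordered lexicographically by inclusion. Since $X$ depends only on $Q$, the map $\kappa$ is order-preserving.

Fix a fibre, and put $Y=\pi(Q\cup U)$. For every $P$ in the fibre, $Y$ is the projection of the set of all non-trunk edges of $P$, because $X\subseteq\pi(Q)$. We now choose a label $f$, depending only on $(Q,U)$, that can be added to or deleted from each such $P$.

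**Case 1: $\rho\notin Y$.** The root of $P$ is $(r,\rho)$. Choose a minimal $t\in Y$ and put $z=(r,t)$. Then $z$ lies strictly between the root and an edge $(s,t)$ of $P$. An edge crossing $z$ would be a non-trunk edge $(s',t')$ with $t'<t$, and there is none. By the insertion rule, we may take the inner label $f=\{z,z^\bullet\}$.

In the remaining cases $\rho\in Y$, so $P$ has a non-trunk edge $(s,\rho)$. This edge crosses every $(r,t)$ with $t\neq\rho$. Hence *the only possible trunk edge of $P$ is $(r,\rho)$, and it is not a leaf*. In particular, no side element crosses an edge of $P$.

**Case 2: $\rho\in Y$ and $U=\emptyset$.** Here $X=\{\rho\}$. The set $Q$ contains an edge $(s,\rho)$ and an edge $(a,t)$. They do not cross, so one of them is $(a,\rho)$.

If $(a,\rho)$ is the root of $P$, grafting $P$ onto the vertex $v\otimes\rho$ gives a cell. Otherwise, the edges of $P$ outside $Q$ are $(r,\rho)$ and some elements of $B\times\{\rho\}$. By (C2), all elements of $B\times\{\rho\}$ are leaves of $P$, so $P$ is itself such a grafting. Take the root label
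$$f=\{(r,\rho),(r,\rho)^\bullet\}\cup(B\times\{\rho\}).$$

**Case 3: $\rho\in Y$ and $U\neq\emptyset$.** The root of $P$ is $(r,\rho)$, and $T$ is open.

*Every leaf $\mu$ of $T$ lies above an element of $X$.* This is clear if $T$ is linear. Otherwise $S'$ has a leaf $\lambda$ by (H), and the leaf of $P$ below $(\lambda,\mu)$ must belong to $Q$.

Choose a maximal element $(b,y)$ of $U$.

If $y>x$ for some $x\in X$, the insertion rule applies to $z=(b,x)$. Take the inner label $f=\{z,z^\bullet\}$.

Otherwise, put $W=\{(b,x):x\in X,\ x>y\}$. This is an antichain, and every leaf pair above $(b,y)$ lies above one of its elements. There are two possibilities.

- If $(b,y)$ is a leaf of $P$, grafting onto it a vertex with inputs $W$ gives a cell.
- If $(b,y)$ is not a leaf, all edges of $P$ strictly above it lie in $W$, by maximality. Each element of $W$ has a leaf pair above it, so by (C2′) it is a leaf of $P$. Thus $P$ is itself such a grafting.

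Take the top label $f=\{(b,y)^\bullet\}\cup W$.

**Conclusion.** In every case, adding or deleting $f$ preserves $Q$, $U$, the image under $\pi$ and the non-side leaves. It also keeps the root in $\{(r,\rho),(a,\rho)\}$. By Lemma 4(b), the resulting cell is missing, and it lies in the same fibre. So $f$ toggles the fibre, and Lemma 1 proves Theorem B. ∎
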